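# A short proof of the Zwart–Borst–Dębicki theorem on On-Off input with Brownian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zwart, Borst and Dębicki found the exact tail asymptotics of a fluid queue fed by a Brownian motion and an On-Off source with Weibull-type On-periods. We give a short proof. Splitting the Brownian motion along the running maximum of the noise-free process gives an inequality that reduces the problem to the queue without noise. No large-deviation or saddle-point analysis is needed. The proof works whenever the residual On-period is subexponential.

## 1. Introduction

### The model

A stationary On-Off source alternates between On-periods distributed as $T$ and Off-periods distributed as $U$. All periods are independent and have finite positive means. The residual On-period $T^*$ has density $\mathbb P(T>t)/\mathbb ET$, and $U^*$ is defined in the same way. With probability
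$$p=\frac{\mathbb ET}{\mathbb ET+\mathbb EU}$$
the source starts with an On-period distributed as $T^*$. Otherwise it starts with an Off-period distributed as $U^*$.

Let $Y(t)$ be $r$ times the total On-time in $[0,t]$. Put $\rho=pr$ and assume $\rho<c<r$. Let $W$ be a standard Brownian motion independent of $Y$, and set
$$V=\sup_{t\ge0}\,[W(t)+Y(t)-ct],\qquad \mu=r-c,\qquad W_\mu(t)=W(t)+\mu t .$$

A random variable $Z\ge0$ with unbounded support is *long-tailed* if $\mathbb P(Z>t+y)\sim\mathbb P(Z>t)$ as $t\to\infty$ for each fixed $y$. It is *subexponential* if $\mathbb P(Z+Z'>t)\sim2\mathbb P(Z>t)$ for an independent copy $Z'$.

Zwart, Borst and Dębicki [14] impose the following condition.

**(T1)** $\mathbb P(T>t)=\exp(-L(t)t^\beta)$, where $0<\beta<1$ and $L$ is slowly varying and twice differentiable, with $L'(t)=o(L(t)/t)$ and $L''(t)=o(L(t)/t^2)$.

**Theorem 1.** *Suppose that $T$ satisfies (T1) or, more generally, that $T^*$ is subexponential. Then, with $T^*$ independent of $W$,*
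$$\mathbb P(V>u)\sim p\,\frac{r-\rho}{c-\rho}\;\mathbb P\big(W_\mu(T^*)>u\big),\qquad u\to\infty .$$

### Previous results

The queue without noise was treated by Jelenković and Lazar [7]. Reduced-load theorems, such as those of Agrawal, Makowski and Nain [1] and of Jelenković, Momčilović and Zwart [8], give conditions under which the noise can be ignored. They apply, roughly, to tails heavier than $e^{-\sqrt t}$. For Weibull tails with $\beta>1/2$, the noise changes the order of $\mathbb P(V>u)$.

Under (T1), Theorem 1 is the main result of [14] (Theorem 3.1 there). Its proof has four stages.

1. A renewal process is embedded in $W_\mu$. A large-deviation theorem of Foss and Korshunov [5] then gives a saddle-point formula for the tail of $W_\mu(T)$.
2. The implicitly defined saddle point is differentiated and expanded, to show that $W_\mu(T)$ belongs to the class $\mathcal S^*$.
3. The integrated tail of $\max_{t\le T}W_\mu(t)$ is compared with the tail of $\max_{t\le T^*}W_\mu(t)$.
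4. The increments and maxima of the noisy process over a cycle are estimated. The theorem of Asmussen, Schmidli and Schmidt on regenerative processes [3] and the Pakes–Veraverbeke theorem are then applied.

I know of no other proof. The later simplified treatment of modulated random walks and Lévy processes in [4] concerns heavy tails caused by jumps, rather than by long stays in a state with positive drift.

### What is new

The proof below avoids all four stages. It keeps the classical Pakes–Veraverbeke theorem, but applies it only to the source without noise. It also weakens (T1) to subexponentiality of $T^*$, with no assumption on the smoothness or shape of the tail.

The noise is handled by a transfer theorem, which we prove directly from basic properties of Brownian motion. For $d<r$, define
$$\Theta_d=\frac1{r-d}\,\sup_{t\ge0}\,[Y(t)-dt].$$
This is the noise-free workload at drain rate $d$, measured as the time needed to build it at peak rate.

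**Theorem 2.** *Let $r>c$, and let $Y$ be any continuous process, independent of $W$, such that*
$$Y(0)=0,\qquad Y(t)-Y(s)\le r(t-s)\quad(0\le s\le t). \tag{1}$$
*Let $Z\ge0$ be long-tailed and independent of $W$. Suppose that for every $d$ in a neighbourhood of $c$,*
$$\mathbb P(\Theta_d>t)\sim K(d)\,\mathbb P(Z>t),\qquad t\to\infty, \tag{2}$$
*where $0<K(d)<\infty$ and $K$ is continuous at $c$. Then*
$$\mathbb P(V>u)\sim K(c)\,\mathbb P(W_\mu(Z)>u).$$

The new step is the upper bound in Lemma 3. The standard way to separate two inputs (see, for example, [1]) gives a share $\varepsilon$ of the drain rate to the noise:
$$V\le(\mu+\varepsilon)\,\Theta_{c-\varepsilon}+\sup_{t\ge0}\,[W(t)-\varepsilon t].$$
For Weibull tails this is too crude, because $\varepsilon$ enters the scale factor and so changes the order of the tail. We replace the first term by the maximum of $W_\mu$ over $[0,\Theta_{c-\varepsilon}]$. The drift is then exactly $\mu$, and $\varepsilon$ affects only the constant in (2).

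## 2. Standard facts

We use the strong Markov property, the reflection principle, and the fact that $\sup_{t\ge0}[W(t)-\varepsilon t]$ is exponential with rate $2\varepsilon$ for $\varepsilon>0$. We also quote two textbook results, both used only in Lemma 5.

**(A)** [6, Chapter 3]. Let $Z$ be subexponential. Then $Z$ is long-tailed, and any distribution with tail asymptotic to $k\,\mathbb P(Z>t)$, $k>0$, is subexponential. If $\xi_1,\xi_2$ are independent real random variables with $\mathbb P(\xi_i>t)\sim k_i\mathbb P(Z>t)$ and $k_i>0$, then $\mathbb P(\xi_1+\xi_2>t)\sim(k_1+k_2)\mathbb P(Z>t)$.

**(B)** (Pakes [10], Veraverbeke [11]; see [13] for a short elementary proof.) Let $\xi_1,\xi_2,\dots$ be i.i.d. with finite negative mean, and put $I(t)=\int_t^\infty\mathbb P(\xi_1>s)\,ds$. If $\min(1,I(t))$ is a subexponential tail, then
$$\mathbb P\Big(\sup_{n\ge0}\sum_{i=1}^n\xi_i>t\Big)\sim \frac{I(t)}{|\mathbb E\xi_1|}.$$

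Finally, let $Z$ be long-tailed, let $\zeta\ge0$ be finite and let $\eta$ be exponential, with $\zeta$ and $\eta$ independent of $Z$. Then
$$\mathbb P(Z-\zeta>t)\sim\mathbb P(Z>t)\sim\mathbb P(Z+\eta>t). \tag{3}$$
To see this, write $\bar F(t)=\mathbb P(Z>t)$ and apply dominated convergence to $\bar F(t+\zeta)/\bar F(t)$ and $\bar F(t-\eta)/\bar F(t)$. The first ratio is at most $1$. For the second, take $\delta>0$ smaller than the rate of $\eta$, and choose $t_0$ with $\bar F(t-1)\le e^\delta\bar F(t)$ for $t\ge t_0$. Iterating this inequality bounds the ratio by the integrable variable $e^{\delta(\eta+1)}/\bar F(t_0)$.

## 3. Proof of Theorem 2

Put
$$M(t)=\sup_{0\le s\le t}W_\mu(s),\qquad \tau(u)=\inf\{t\ge0:W_\mu(t)>u\}.$$
For $u\ge0$ we have $\tau(u)<\infty$ almost surely, $W_\mu(\tau(u))=u$, and $\{M(t)>u\}=\{\tau(u)<t\}$.

**Lemma 3.** *Assume (1). Let $0<\varepsilon<\mu$, and let $\eta$ be exponential with rate $2\varepsilon$ and independent of $(W,Y)$. For all $u,y>0$,*
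$$(1-e^{-2\varepsilon y})\,\mathbb P\big(M(\Theta_{c+\varepsilon})>u+y\big)\;\le\;\mathbb P(V>u)\;\le\;\mathbb P\big(M(\Theta_{c-\varepsilon})+\eta>u\big).$$

*Proof. Upper bound.* Define two clocks,
$$a(t)=\frac1{\mu+\varepsilon}\max_{0\le s\le t}\,[Y(s)-(c-\varepsilon)s],\qquad b(t)=t-a(t).$$
By (1), the expression in brackets increases at rate at most $\mu+\varepsilon$, so $0\le a(t)-a(s)\le t-s$ for $s\le t$. Thus both clocks are continuous and nondecreasing, and they start at $0$. By their definition,
$$a(t)\le\Theta_{c-\varepsilon},\qquad Y(t)-ct\le(\mu+\varepsilon)a(t)-\varepsilon t=\mu a(t)-\varepsilon b(t). \tag{4}$$

Let $W'$ be a standard Brownian motion independent of $(W,Y)$, and put
$$\widetilde W(t)=W(a(t))+W'(b(t)).$$
Given $Y$, the clocks are deterministic. So, given $Y$, the process $\widetilde W$ is continuous and has independent centred Gaussian increments, with variance $t-s$ over $[s,t]$. Hence $(\widetilde W,Y)$ has the same law as $(W,Y)$. By (4), for every $t$,
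$$\begin{aligned}\widetilde W(t)+Y(t)-ct&\le W_\mu(a(t))+\big[W'(b(t))-\varepsilon b(t)\big]\\ &\le M(\Theta_{c-\varepsilon})+\sup_{s\ge0}\,[W'(s)-\varepsilon s].\end{aligned}$$
The last supremum is exponential with rate $2\varepsilon$ and is independent of $(W,Y)$. This proves the upper bound.

*Lower bound.* Put $\tau=\tau(u+y)$. By the strong Markov property, the event
$$B=\{W(t)-W(\tau)+\varepsilon(t-\tau)>-y\ \text{ for all }t\ge\tau\}$$
has probability $1-e^{-2\varepsilon y}$ and is independent of $(\tau,Y)$.

On the event $\{M(\Theta_{c+\varepsilon})>u+y\}=\{\Theta_{c+\varepsilon}>\tau\}$, there is a $t$ with
$$Y(t)-(c+\varepsilon)t>(\mu-\varepsilon)\tau .$$
By (1), the left side is at most $(\mu-\varepsilon)t$, so $t>\tau$. If $B$ also occurs, then
$$W(t)+Y(t)-ct>W(t)+\varepsilon(t-\tau)+\mu\tau>W_\mu(\tau)-y=u .$$
Thus $\mathbb P(V>u)\ge\mathbb P(B)\,\mathbb P(\Theta_{c+\varepsilon}>\tau)$. ∎

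The next lemma uses the first-passage representation familiar from work on sampling at heavy-tailed times [2, 5]. Parts (b) and (c) appear in [14, Lemma 3.1]. We prove them here, using the same argument as there for (c); compare also [12].

**Lemma 4.** *Let $Z\ge0$ be long-tailed and independent of $W$, and put $G(u)=\mathbb P(M(Z)>u)$.*

*(a) If $Z'\ge0$ is independent of $W$ and $\mathbb P(Z'>t)\sim k\,\mathbb P(Z>t)$ with $k>0$, then $\mathbb P(M(Z')>u)\sim k\,G(u)$.*

*(b) $G(u+y)\sim G(u)$ for each $y>0$.*

*(c) $\mathbb P(W_\mu(Z)>u)\sim G(u)$.*

*Proof.* (a) Given $\delta>0$, choose $t_0>0$ so that for all $t\ge0$,
$$|\mathbb P(Z'>t)-k\,\mathbb P(Z>t)|\le\delta\,\mathbb P(Z>t)+(1+k)\mathbf 1_{\{t<t_0\}} .$$
Integrating against the law of $\tau(u)$ gives
$$|\mathbb P(M(Z')>u)-k\,G(u)|\le\delta\,G(u)+(1+k)\,\mathbb P(M(t_0)>u).$$
The last term is $o(G(u))$, because
$$\mathbb P(M(t_0)>u)\le2\,\mathbb P(W(t_0)>u-\mu t_0),\qquad G(u)\ge\mathbb P(Z>2t_0)\,\mathbb P(W(2t_0)>u),$$
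and the second Gaussian variable has the larger variance. Since $\delta$ is arbitrary, (a) follows.

(b) Let $\zeta$ be a copy of $\tau(y)$ independent of $(W,Z)$. By the strong Markov property, $\tau(u+y)$ has the law of $\tau(u)+\zeta$. Hence
$$G(u+y)=\mathbb P(Z-\zeta>\tau(u))=\mathbb P\big(M((Z-\zeta)^+)>u\big).$$
By (3), part (a) applies with $k=1$.

(c) After time $\tau(u+y)$, the process $W_\mu$ stays above $u$ forever with probability $1-e^{-2\mu y}$, independently of $(\tau(u+y),Z)$. Therefore
$$(1-e^{-2\mu y})\,G(u+y)\le\mathbb P(W_\mu(Z)>u)\le G(u).$$
Divide by $G(u)$, let $u\to\infty$ using (b), and then let $y\to\infty$. ∎

**Proof of Theorem 2.** Take $\varepsilon\in(0,\mu)$ small enough that (2) holds at $d=c\pm\varepsilon$. By Lemma 4(a),
$$\mathbb P(M(\Theta_{c\pm\varepsilon})>u)\sim K(c\pm\varepsilon)\,G(u).$$
By Lemma 4(b), both variables $M(\Theta_{c\pm\varepsilon})$ are therefore long-tailed. Lemma 3 and (3) now give, for each $y>0$,
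$$(1-e^{-2\varepsilon y})K(c+\varepsilon)\le\liminf_{u\to\infty}\frac{\mathbb P(V>u)}{G(u)}\le\limsup_{u\to\infty}\frac{\mathbb P(V>u)}{G(u)}\le K(c-\varepsilon).$$
Let $y\to\infty$ and then $\varepsilon\to0$, and apply Lemma 4(c). ∎

## 4. Proof of Theorem 1

Two known facts remain, and neither involves Brownian motion. The first is the noise-free formula of [7]. The second is a case of the standard criteria for subexponential integrated tails (see [9] and [14, Lemma 2.1]). We prove both for completeness.

**Lemma 5.** *Let $Y$ be the On-Off input, with $T^*$ subexponential. For $\rho<d<r$,*
$$\mathbb P(\Theta_d>t)\sim p\,\frac{r-\rho}{d-\rho}\,\mathbb P(T^*>t).$$

*Proof.* Put $\kappa=d/(r-d)$. The process $(Y(t)-dt)/(r-d)$ has slope $1$ in On-periods and slope $-\kappa$ in Off-periods. Its supremum may therefore be taken over time $0$ and the ends of the On-periods:
$$\Theta_d=(\xi_0+N)^+,\qquad N=\sup_{n\ge0}\sum_{i=1}^n\xi_i .$$
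Here $\xi_0$ is the value at the end of the first On-period. The variables $\xi_1,\xi_2,\dots$ are i.i.d. copies of $T-\kappa U$, independent of $\xi_0$.

We have
$$\mathbb E\xi_1=-\frac{d-\rho}{p(r-d)}\,\mathbb ET<0 .$$
By Fubini's theorem and (3),
$$\int_t^\infty\mathbb P(\xi_1>s)\,ds=\mathbb ET\;\mathbb P(T^*-\kappa U>t)\sim\mathbb ET\;\mathbb P(T^*>t).$$
So (A) and (B) give
$$\mathbb P(N>t)\sim\frac{p(r-d)}{d-\rho}\,\mathbb P(T^*>t).$$

The initial step satisfies
$$\mathbb P(\xi_0>t)=p\,\mathbb P(T^*>t)+(1-p)\,\mathbb P(T-\kappa U^*>t).$$
Since $T^*$ is long-tailed,
$$\mathbb P(T>t)\le\mathbb ET\;\mathbb P(t-1<T^*\le t)=o(\mathbb P(T^*>t)).$$
Hence $\mathbb P(\xi_0>t)\sim p\,\mathbb P(T^*>t)$. By (A), the tail constants of $\xi_0$ and $N$ add, and
$$p+\frac{p(r-d)}{d-\rho}=p\,\frac{r-\rho}{d-\rho}. \qquad ∎$$

**Lemma 6.** *If $T$ satisfies (T1), then $T^*$ is subexponential.*

*Proof.* Put $Q(t)=L(t)t^\beta$ and fix $\gamma\in(\beta,1)$. Since $tQ'(t)/Q(t)\to\beta$, there is an $s_0>0$ such that $Q(t)/t^\gamma$ decreases on $[s_0,\infty)$. In particular, $Q(t)/t$ decreases to $0$ there. For $t\ge2s_0$ and $0\le s\le t/2$, it follows that
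$$0\le Q(t)-Q(t-s)\le Q(t-s)\Big[\Big(1+\frac s{t-s}\Big)^{\gamma}-1\Big]\le\gamma s\,\frac{Q(t-s)}{t-s}\le\gamma\,Q(\max(s,s_0)).$$
Thus $Q(t)-Q(t-s)\to0$ for fixed $s$. The function $e^{\gamma Q(\max(s,s_0))-Q(s)}$ is integrable, because $Q(s)\ge s^{\beta/2}$ for large $s$. Dominated convergence gives
$$\int_0^te^{-Q(s)-Q(t-s)}\,ds=2e^{-Q(t)}\int_0^{t/2}e^{Q(t)-Q(t-s)-Q(s)}\,ds\sim2\,\mathbb ET\,e^{-Q(t)} .$$
So the density $f=e^{-Q}/\mathbb ET$ of $T^*$ satisfies $(f*f)(t)\sim2f(t)$. Integrating over $(t,\infty)$ shows that $T^*$ is subexponential. ∎

**Proof of Theorem 1.** By Lemma 6, $T^*$ is subexponential under either hypothesis, and hence long-tailed. The On-Off input satisfies (1). By Lemma 5, it satisfies (2) with $Z=T^*$ and $K(d)=p(r-\rho)/(d-\rho)$, which is continuous at $c$. Apply Theorem 2. ∎

**Remark.** The proof never evaluates the tail of $W_\mu(T)$ or $W_\mu(T^*)$, and never needs either variable to be subexponential. This is why the large-deviation analysis disappears. The saddle-point formula in [14, Proposition 3.1] and the results of [14] for $r\le c$ are separate statements, which are neither used nor reproved here.
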